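\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\newcommand{\mad}{\mathrm{mad}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cf}[1]{{\bf [C#1]}}

\title{\bf On $(0,1)$-Colorings of Planar Graphs with Girth 10}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}\normalsize
A \textit{$(0,1)$-coloring} of a graph is a partition of its vertices into an independent set and a set inducing a subgraph of maximum degree at most one.
Kim, Kostochka, and Zhu proved that every planar graph with girth at least 11 has a $(0,1)$-coloring, while Esperet, Montassier, Ochem, and Pinlou found a planar graph with girth 9 that has none.
We settle the remaining case by constructing a planar graph with girth 10 that has no $(0,1)$-coloring.
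Hence 11 is the exact girth threshold, and deciding $(0,1)$-colorability is NP-complete for planar graphs with girth at least 10.
\end{abstract}

\section{Introduction}

We consider finite simple graphs.
For nonnegative integers $j$ and $k$, a {\it $(j,k)$-coloring} of a graph $G$ is a partition of $V(G)$ into two sets that induce subgraphs of maximum degree at most $j$ and at most $k$, respectively.
A graph is $(0,0)$-colorable exactly when it is bipartite, so $(0,1)$-coloring is the first relaxation of proper 2-coloring.
The {\it girth} of $G$ is the length of a shortest cycle, and $\mad(G)$ is the largest average degree of a nonempty subgraph of $G$.
By Euler's formula, planarity and girth at least $g$ together give $\mad(G)<\frac{2g}{g-2}$.

This paper concerns the least girth that forces a planar graph to be $(0,1)$-colorable.
Glebov and Zambalaeva~\cite{GZ} proved that girth 16 suffices, and Borodin and Ivanova~\cite{BI} lowered this to 14.
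Borodin and Kostochka~\cite{BK11} reached 12 by showing that $\mad(G)\le\frac{12}{5}$ implies $(0,1)$-colorability.
The constant $\frac{12}{5}$ is sharp, but Kim, Kostochka, and Zhu~\cite{KKZ} improved it for triangle-free graphs and so reached girth 11.
In the other direction, Esperet, Montassier, Ochem, and Pinlou~\cite{EMOP} showed that girth 9 does not suffice.
To our knowledge, the case of girth 10 has been open since these two papers.

Later results that apply to girth 10 have weaker conclusions.
Dross, Montassier, and Pinlou~\cite{DMP} partitioned every planar graph with girth at least 10 into an independent set and a disjoint union of paths.
The paths can be taken to have at most three vertices each~\cite{NS}, and Cranston and Yancey~\cite{CY} obtained the same conclusion for girth 9.
The recent partition theorem of Grzesik et al.~\cite{GKKLP} also gives paths on at most three vertices at girth 10.
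A $(0,1)$-coloring asks for paths on at most two vertices.

Table~\ref{table:known} lists the earlier bounds on the least $g$ such that all planar graphs with girth at least $g$ are $(0,k)$-colorable.

\begin{table}[ht]
\centering
\begin{tabular}{c||c|c|c|c}
$k$ & 1 & 2 & 3 & $\ge 4$\\
\hline\hline
upper bound & 11~\cite{KKZ} & 8~\cite{BK14} & 8~\cite{BK14} & 7~\cite{BK14}\\
lower bound & 10~\cite{EMOP} & 8~\cite{MO} & 7~\cite{BIMOR} & 7~\cite{BIMOR}
\end{tabular}
\caption{Earlier bounds on the girth threshold for $(0,k)$-coloring.}
\label{table:known}
\end{table}

The two results closest to ours are the following.

\begin{theorem}[\cite{KKZ}]\label{thm:11}
Every planar graph with girth at least $11$ is $(0,1)$-colorable.
\end{theorem}

\begin{theorem}[\cite{EMOP}]\label{thm:9}
There is a planar graph with girth $9$ that is not $(0,1)$-colorable.
\end{theorem}

We strengthen Theorem~\ref{thm:9} and thereby show that Theorem~\ref{thm:11} is best possible.

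\begin{theorem}\label{thm:main}
There is a planar graph with girth $10$ that is not $(0,1)$-colorable.
\end{theorem}

\begin{corollary}\label{cor:main}
The following statements hold.
\begin{itemize}
\item[\rm(i)] All planar graphs with girth at least $g$ are $(0,1)$-colorable if and only if $g\ge 11$.
\item[\rm(ii)] The least $c$ such that every planar graph with girth at least $10$ can be partitioned into an independent set and a set inducing components with at most $c$ vertices is $c=3$.
\item[\rm(iii)] It is NP-complete to decide whether a planar graph with girth at least $10$ is $(0,1)$-colorable.
\end{itemize}
\end{corollary}

Part (i) combines Theorems~\ref{thm:11} and~\ref{thm:main}, and part (ii) combines Theorem~\ref{thm:main} with the result of~\cite{NS,CY} quoted above.
Part (iii) follows from a dichotomy of Montassier and Ochem~\cite{MO}: for fixed $(j,k)\ne(0,0)$ and $g\ge3$, either every planar graph with girth at least $g$ is $(j,k)$-colorable, or deciding $(j,k)$-colorability of these graphs is NP-complete.

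We derive Theorem~\ref{thm:main} from a statement about graphs with two special vertices.
We write a $(0,1)$-coloring as $I\sqcup M$, where $I$ is independent and each vertex of $M$ has at most one neighbor in $M$.
A {\it rooted graph} is a graph with two distinguished vertices $u$ and $v$, called its {\it roots}.
A {\it rooted coloring} is a $(0,1)$-coloring $I\sqcup M$ in which both roots are in $M$ and all their neighbors are in $I$.

\begin{theorem}\label{thm:rooted}
There is a rooted plane graph with $132$ vertices and girth $10$ that has no rooted coloring, and whose roots lie on the outer face and are at distance $5$.
\end{theorem}

Our approach follows an idea from the work of Choi and Park~\cite{CP} on star colorings.
They control the part to which a vertex belongs by attaching small graphs built from triangles, and they use a potential function to decide whether an attachment can be afforded.
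(Potential functions of this kind were used earlier, for instance in~\cite{BK11,KKZ}.)
We use the same accounting to build a counterexample.
The triangle is replaced by an 11-cycle with suitable attachments, which forces two adjacent vertices into $M$ and yet {\it increases} the potential.
Odd cycles, forced neighbors, and parallel copies of a gadget are familiar ingredients of non-colorable graphs; see~\cite{BK11,EMOP,KKZ,MO}.
The new point is that the attachments can be arranged so that part of each gain stays in a single face, where it can be used again.

Section~\ref{sec:procedure} describes three configurations and assembles them into proofs of Theorems~\ref{thm:rooted} and~\ref{thm:main}.
Section~\ref{sec:conf} verifies the properties of these configurations, and Section~\ref{sec:remarks} contains some questions.
The proofs of Theorems~\ref{thm:main} and~\ref{thm:rooted} use no outside results.

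The {\it length} of a path is its number of edges, and $\dist_H$ denotes distance in $H$.
A vertex $w$ of a rooted graph $H$ is {\it saturated} in $H$ if either $w$ is a root, or $H$ has an edge $ww'$ such that $w,w'\in M$ in every rooted coloring $I\sqcup M$ of $H$.
Two simple facts will be used repeatedly.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[\rm(i)] Let $H\subseteq H'$ be rooted graphs with the same roots, and let $w$ be saturated in $H$.
Then $w$ is saturated in $H'$.
Moreover, in every rooted coloring $I\sqcup M$ of $H'$, each neighbor of $w$ in $V(H')\setminus V(H)$ belongs to $I$.
\item[\rm(ii)] If $H$ has girth at least $10$ and $w,w'$ are the ends of a path of length $d\ge1$ in $H$, then $\dist_H(w,w')\ge\min\{d,10-d\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A rooted coloring of $H'$ restricts to a rooted coloring of $H$, so $w$ remains saturated.
If $w$ is a root, then its neighbors are in $I$ by definition.
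Otherwise $w\in M$ and $w$ has a neighbor in $M\cap V(H)$, so its other neighbors are in $I$.

(ii) The union of two different paths from $w$ to $w'$ contains a cycle.
Hence every such path other than the given one has length at least $10-d$.
\end{proof}

The potential function suited to girth 10 is $\rho(H)=5|V(H)|-4|E(H)|$.
For a connected plane graph $H$, Euler's formula gives
\begin{equation}\label{eq:potential}
\rho(H)=10+\frac12\sum_{f}\bigl(\ell(f)-10\bigr),
\end{equation}
where the sum is over all faces and $\ell(f)$ is the length of $f$.
Thus a connected plane graph with girth 10 has potential at least 10.
By Lemma~\ref{lem:basic}~(i), joining two saturated vertices by a new path of length three destroys all rooted colorings, but it lowers the potential by 2.
We start from a 10-cycle, whose potential is exactly 10, and gain enough potential to pay for this path.
The potential only guides the design; the girth is checked directly at every step.

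\section{Construction Procedure}\label{sec:procedure}

A {\it frame} is a connected rooted plane graph $H$ with girth at least 10, together with the following data:
\begin{itemize}
\item a bounded face, called the {\it active face}, whose boundary is a cycle, called the {\it active cycle};
\item a set of at least two {\it marked} vertices on the active cycle, each of which is saturated in $H$.
\end{itemize}
The marked vertices divide the active cycle into paths.
The {\it type} of the frame is the cyclic sequence of the lengths of these paths.

We add three configurations to a frame, always inside its active face.
Their properties are proved in Section~\ref{sec:conf}.

\begin{description}
\item[{\cf1}] (Lemma~\ref{lem:thread}) {\it Thread.}
Let $P$ be a path of length 5 on the active cycle whose ends $r,r'$ are marked.
Add a path $r\,p\,q\,q'\,p'\,r'$ with four new vertices.
This path replaces $P$ in the active cycle, and $q,q'$ become marked.

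\item[{\cf2}] (Lemma~\ref{lem:ring}) {\it Ring.}
Let $P$ be a path of length 8 on the active cycle whose vertices at positions $0,2,6,8$ are marked, and call these vertices $r_1,r_2,r_4,r_5$, respectively.
Using 25 new vertices, add
\begin{itemize}
\item the 11-cycle $x_1y_1x_2y_2x_3y_3x_4y_4x_5\,a\,b\,x_1$;
\item the path $r_i\,p_i\,q_i\,x_i$ for each $i\in\{1,2,4,5\}$;
\item the paths $r_2\,s\,t\,p_3\,t'\,s'\,r_4$ and $p_3\,q_3\,x_3$,
\end{itemize}
drawn as in Figure~\ref{fig:ring}.
The path $r_1\,p_1\,q_1\,x_1\,b\,a\,x_5\,q_5\,p_5\,r_5$ replaces $P$ in the active cycle, and $b,a$ become marked.

\item[{\cf3}] (Lemma~\ref{lem:close}) {\it Closing path.}
Suppose that a ring has just been added along $P$, and that the rest of the previous active cycle is a path $Q$ of length 5 from $r_5$ to $r_1$.
Suppose also that the vertex $z$ at distance 3 from $r_5$ along $Q$ is marked.
Join $a$ to $z$ by a path of length 3 with two new vertices.
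\end{description}

In \cf1 and \cf2, every marked vertex that stays on the active cycle keeps its mark.
Hence the entries of the type that correspond to $P$ are replaced by $2,1,2$ in \cf1, and by $4,1,4$ in \cf2.
Lemmas~\ref{lem:thread} and~\ref{lem:ring} show that both operations produce a frame.
Lemma~\ref{lem:close} shows that \cf3 produces a plane graph with girth at least 10 and no rooted coloring.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15,
 iv/.style={circle,draw,fill=white,inner sep=1.9pt},
 mv/.style={circle,draw,fill=black,inner sep=1.9pt},
 sv/.style={rectangle,draw,fill=black,inner sep=2.8pt},
 every label/.style={font=\small}]
\draw[gray,very thick] (0,0)--(8,0);
\draw[gray,very thick,dashed] (-0.9,0)--(0,0);
\draw[gray,very thick,dashed] (8,0)--(8.9,0);
\foreach \h in {1,3,4,5,7} {\fill[gray] (\h,0) circle (1.6pt);}
\draw (0,3)--(8,3)--(5,4.1)--(3,4.1)--cycle;
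\foreach \h in {0,2,6,8} {\draw (\h,0)--(\h,3);}
\draw (2,0)--(4,1.35)--(6,0);
\draw (4,1.35)--(4,3);
\foreach \h/\n in {0/1,2/2}{
 \node[sv,label=below:$r_{\n}$] at (\h,0) {};
 \node[iv,label=left:$p_{\n}$] at (\h,1) {};
 \node[mv,label=left:$q_{\n}$] at (\h,2) {};
 \node[iv,label=below left:$x_{\n}$] at (\h,3) {};}
\foreach \h/\n in {6/4,8/5}{
 \node[sv,label=below:$r_{\n}$] at (\h,0) {};
 \node[iv,label=right:$p_{\n}$] at (\h,1) {};
 \node[mv,label=right:$q_{\n}$] at (\h,2) {};
 \node[iv,label=below right:$x_{\n}$] at (\h,3) {};}
\foreach \h/\n in {1/1,3/2,5/3,7/4}{\node[mv,label=below:$y_{\n}$] at (\h,3) {};}
\node[iv,label=above:$x_3$] at (4,3) {};
\node[mv,label=right:$q_3$] at (4,2.15) {};
\node[iv,label=below:$p_3$] at (4,1.35) {};
\node[iv,label=above:$s$] at (2.667,0.45) {};
\node[mv,label=above:$t$] at (3.333,0.9) {};
\node[mv,label=above:$t'$] at (4.667,0.9) {};
\node[iv,label=above:$s'$] at (5.333,0.45) {};
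\node[sv,label=above:$b$] at (3,4.1) {};
\node[sv,label=above:$a$] at (5,4.1) {};
\node at (7.5,4.2) {\small new active face};
\end{tikzpicture}
\caption{A ring added along the gray path $P$. In every rooted coloring, white vertices are in $I$ and black vertices are in $M$. Squares are saturated.}
\label{fig:ring}
\end{figure}

The three configurations add $4$, $25$, $2$ vertices and $5$, $31$, $3$ edges, respectively.
So they change the potential by $0$, $+1$, and $-2$.
A ring lengthens the active cycle by one, and the threads move the marked vertices into position for the next ring.

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
Let $H_0$ be a plane 10-cycle with two opposite vertices $u,v$ as its roots, and let its bounded face be active.
In a rooted coloring, the four neighbors of the roots are in $I$, so the two middle vertices of each path from $u$ to $v$ are in $M$.
These four middle vertices are therefore saturated.
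Marking them and the roots makes $H_0$ a frame of type $(2,1,2,2,1,2)$.

We obtain frames $H_1,\ldots,H_9$ as in Table~\ref{table:steps}.
In each row, the underlined entries form the path $P$ along which the next configuration is added.
For \cf1, these entries sum to 5.
For \cf2, they are $2,4,2$ or $2,1,2,1,2$, and in both cases $P$ has length 8 and its positions $0,2,6,8$ are marked.
An equality sign indicates a cyclic shift.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c||l|c|c|c|c}
 & type & active length & vertices & $\rho$ & next\\
\hline\hline
$H_0$ & $(2,1,\underline{2,2,1},2)$ & 10 & 10 & 10 & \cf1\\
$H_1$ & $(\underline{2,1,2,1,2},2)$ & 10 & 14 & 10 & \cf2\\
$H_2$ & $(\underline{4,1},4,2)$ & 11 & 39 & 11 & \cf1\\
$H_3$ & $(2,1,\underline{2,4,2})$ & 11 & 43 & 11 & \cf2\\
$H_4$ & $(2,1,\underline{4,1},4)$ & 12 & 68 & 12 & \cf1\\
$H_5$ & $(2,1,2,1,2,4)=(1,2,1,\underline{2,4,2})$ & 12 & 72 & 12 & \cf2\\
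$H_6$ & $(1,2,1,\underline{4,1},4)$ & 13 & 97 & 13 & \cf1\\
$H_7$ & $(1,2,1,2,1,2,4)=(2,1,2,1,2,\underline{4,1})$ & 13 & 101 & 13 & \cf1\\
$H_8$ & $(\underline{2,1,2,1,2},2,1,2)$ & 13 & 105 & 13 & \cf2\\
$H_9$ & $(4,1,4,2,1,2)$ & 14 & 130 & 14 & \cf3
\end{tabular}
\caption{The frames $H_0,\ldots,H_9$.}
\label{table:steps}
\end{table}

In $H_8$, the part $Q$ of the active cycle complementary to $P$ has entries $2,1,2$.
So $Q$ has length 5, and its vertex at distance 3 from either end is marked.
Thus we may add \cf3 to $H_9$.
By Lemma~\ref{lem:close}, the resulting plane graph $H^*$ has girth at least 10 and no rooted coloring.
It has 132 vertices, and its girth is exactly 10 since it contains $H_0$.
Everything was added inside $H_0$, so the roots lie on the outer face.
Finally, $\dist_{H^*}(u,v)=5$ by Lemma~\ref{lem:basic}~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
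Take a plane $K_4$ with vertices $u_1,u_2,v_1,v_2$.
Keep the edges $u_1u_2$ and $v_1v_2$.
Replace each of the four edges $u_iv_j$ by three copies of $H^*$ with roots $u_i$ and $v_j$, where the twelve copies share no vertices other than roots.
Call the resulting graph $G$; it has $4+12\cdot130=1564$ vertices.
Since the roots of $H^*$ lie on its outer face, $G$ is planar.

A cycle of $G$ within one copy of $H^*$ has length at least 10, and equality occurs.
Any other cycle is cut by the vertices $u_1,u_2,v_1,v_2$ into pieces, each of which is $u_1u_2$, or $v_1v_2$, or a path between the two roots of a copy.
The pieces of the last kind are exactly those that join $\{u_1,u_2\}$ to $\{v_1,v_2\}$, so their number is even and positive.
Each has length at least 5.
Hence $G$ has girth 10.

Suppose that $I\sqcup M$ is a $(0,1)$-coloring of $G$.
Since $u_1u_2$ and $v_1v_2$ are edges, there are $i,j$ with $u_i,v_j\in M$.
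Each of $u_i$ and $v_j$ has at most one neighbor in $M$, and they are not adjacent.
So in at least one of the three copies of $H^*$ with roots $u_i$ and $v_j$, all neighbors of both roots are in $I$.
This gives a rooted coloring of $H^*$, which is a contradiction.
\end{proof}

\section{Forcing Configurations [C1]--[C3]}\label{sec:conf}

Each configuration is drawn inside a face bounded by a cycle, so the resulting graph is plane.
For \cf1 and \cf2, the new active cycle bounds a face, and the old marked vertices remain saturated by Lemma~\ref{lem:basic}~(i).
To show that these two operations produce frames, we therefore only need to check the girth and the two newly marked vertices.

\begin{lemma}\label{lem:thread}
Adding a thread to a frame $H$ produces a frame. \cf1
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}~(ii), $\dist_H(r,r')=5$.
A new cycle consists of the thread and a path from $r$ to $r'$ in $H$, so it has length at least 10.

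Let $I\sqcup M$ be a rooted coloring of the new graph.
By Lemma~\ref{lem:basic}~(i), $p,p'\in I$, and so $q,q'\in M$.
Since $qq'$ is an edge, both $q$ and $q'$ are saturated.
\end{proof}

\begin{lemma}\label{lem:ring}
Adding a ring to a frame $H$ produces a frame. \cf2
\end{lemma}

\begin{proof}
Let $A$ be the graph formed by the 31 new edges, let $C$ be the 11-cycle listed in \cf2, and let $R=\{r_1,r_2,r_4,r_5\}$.
The new graph is $H'=H\cup A$, and $V(H)\cap V(A)=R$.

\smallskip
\noindent(1) \underline{The girth of $H'$ is at least 10.}
First consider a cycle of $A$ other than $C$.
Since $C$ is the only cycle of $A-p_3$, this cycle passes through $p_3$.
The three paths in $A$ from $p_3$ to $C$ end at $x_2,x_3,x_4$ and have lengths $6,2,6$, respectively.
The cycle consists of two of these paths and a subpath of $C$ of length at least 2.
So its length is at least $6+2+2=10$.

Call a path in $A$ a {\it link} if its ends are distinct vertices of $R$ and it has no internal vertex in $R$.
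The only link disjoint from $C$ is $r_2\,s\,t\,p_3\,t'\,s'\,r_4$, which has length 6.
Any other link first meets $C$ at some $x_i$ and last meets $C$ at some $x_j$.
Here $i\ne j$, because each $x_i$ is incident with only one edge outside $C$.
In $A$, the distance from $R$ to $C$ is 3, and $x_i,x_j$ are not adjacent.
So such a link has length at least $3+2+3=8$.

Two distinct vertices of $R$ are joined by a subpath of $P$ of length $2$, $4$, $6$, or $8$.
By Lemma~\ref{lem:basic}~(ii), they are at distance at least 2 in $H$, and moreover $\dist_H(r_2,r_4)=4$.

Now consider a cycle of $H'$ with edges in both $H$ and $A$.
Its edges in $A$ split into links.
If there are at least two links, then its length is at least 12.
If there is exactly one, then the rest of the cycle is a path in $H$, so its length is at least $6+4$ or at least $8+2$.
This proves (1).

\smallskip
\noindent(2) \underline{The vertices $a$ and $b$ are saturated in $H'$.}
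Let $I\sqcup M$ be a rooted coloring of $H'$.
By Lemma~\ref{lem:basic}~(i), the vertices $p_1,p_2,p_4,p_5,s,s'$ are in $I$.
Hence $q_1,q_2,q_4,q_5,t,t'\in M$.
Now $p_3$ has two neighbors in $M$, so $p_3\in I$, and therefore $q_3\in M$.
Thus each $x_i$ has a neighbor in $M$ outside $C$.

It follows that if $x_i\in M$, then both neighbors of $x_i$ on $C$ are in $I$.
For $1\le i\le4$, the vertices $x_i$ and $x_{i+1}$ have the common neighbor $y_i$, so if one of them is in $M$, then so is the other.
Hence $x_1,\ldots,x_5$ all lie in the same part.
If that part is $M$, then the adjacent vertices $a$ and $b$ are both in $I$, which is impossible.
So $x_1,x_5\in I$, which forces $a,b\in M$.
Since $ab$ is an edge, this proves (2).
\end{proof}

\begin{lemma}\label{lem:close}
Adding a closing path produces a graph with girth at least $10$ that has no rooted coloring. \cf3
\end{lemma}

\begin{proof}
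Let $H$, $A$, $R$, and $H'$ be as in the previous proof, for the ring that has just been added.
Both $a$ and $z$ are saturated in $H'$.
By Lemma~\ref{lem:basic}~(i), a rooted coloring would put both internal vertices of the closing path in $I$.
These vertices are adjacent, so no rooted coloring exists.

For the girth, it is enough to show that $\dist_{H'}(a,z)\ge7$.
Since $z\in V(H)\setminus R$, a path in $H'$ from $a$ to $z$ stays in $A$ until it first reaches some $r\in R$.
Its length is then at least $\dist_A(a,r)+\dist_{H'}(r,z)$.
From the definition of $A$,
\[
\dist_A(a,r_5)=4,\quad \dist_A(a,r_1)=5,\quad \dist_A(a,r_4)=6,\quad \dist_A(a,r_2)=7.
\]
Applying Lemma~\ref{lem:basic}~(ii) in $H'$ to the two subpaths of $Q$ that end at $z$ gives $\dist_{H'}(r_5,z)=3$ and $\dist_{H'}(r_1,z)=2$.
Also, $\dist_{H'}(r_4,z)\ge1$.
So the sum is at least 7 for every $r\in R$.
\end{proof}

\section{Remarks}\label{sec:remarks}

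The graph $H^*$ has 132 vertices and 162 edges, so it has 32 faces and $\rho(H^*)=12$.
Its four rings bound faces of length 11, and by \eqref{eq:potential} the other 28 faces have length exactly 10.
Thus half of the potential gained from each ring stays inside its 11-cycle, and the other half passes to the active face.
This explains why four rings are used to pay for one closing path.
We have not tried to minimize the number of vertices.

With Corollary~\ref{cor:main}~(i), the only column of Table~\ref{table:known} whose bounds differ is $k=3$.

\begin{question}\rm
Is every planar graph with girth at least 7 $(0,3)$-colorable?
\end{question}

A similar gap appears when both parts may have maximum degree one.
Borodin, Kostochka, and Yancey~\cite{BKY} proved that planar graphs with girth at least 7 are $(1,1)$-colorable.
Our construction does not address the following question, which is discussed in~\cite{AUW}.

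\begin{question}\rm
Is every planar graph with girth at least 6 $(1,1)$-colorable?
\end{question}

\end{document}
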